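# A short proof that corank-two homoclinic tangencies of all orders are locally dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mints proved that, on every manifold of dimension at least four, diffeomorphisms with infinitely many corank-2 homoclinic tangencies of every order are dense in some open set, in every regularity from $C^2$ to $C^\omega$. We give a short proof. Near a bi-focus, one corank-1 tangency can be used to add an arbitrary term $\ell(z)^d v$ to the splitting function of another tangency. Powers of linear forms span all homogeneous polynomials, so the leading term can be cancelled. Robust tangencies of corank 2 are not needed.

## 1. Introduction

**Theorem 1** (Mints [M]). *Let $M$ be a manifold of dimension $m\ge4$ and let $r\in\{2,\dots,\infty,\omega\}$. There is a non-empty open set $\mathcal U\subset\mathrm{Diff}^r(M)$ with a dense subset of diffeomorphisms that have, for every $n\ge1$, infinitely many orbits of homoclinic tangency of corank 2 and order $n$.*

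As in [M], closeness is measured on compact sets. For $r=\omega$ the manifold is analytic, and closeness is measured uniformly on a fixed small complex neighbourhood of a compact set. For finite $r$ the maps we construct are $C^\infty$, so all orders make sense.

**Previous work.** Gonchenko, Turaev and Shilnikov [GTS] obtained tangencies of all orders on surfaces. The idea of merging two tangencies into a flatter one is theirs.

Mints's proof starts from the robust corank-2 tangencies of Barrientos–Raibekas [BR] and Asaoka [A2]. It merges $2^{(n-1)(n+4)/2}$ corank-2 tangencies of a bi-focus into one of order $n$. The induction runs over the order and a coordinate-dependent "suborder", and each step solves a nonlinear system in the unfolding parameters of two tangencies.

Mints and Turaev [MT] recently showed that any homoclinic tangency of a bi-focus generates corank-2 tangencies. This extends the theorem to the whole Newhouse domain of a bi-focus. To raise the order in corank 2 they use the algorithm of [M].

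**What is new.** We replace that algorithm by one additive operation, Proposition 3(b). Its proof comes down to expanding one scalar equation, and the induction becomes linear algebra. The same operation raises the corank from 1 to 2, so an elementary example with ordinary robust tangencies provides the open set. We use no result of [M], [MT], [GTS], [BR] or [A2].

Sections 2–6 prove Theorem 1. Section 7 is a complement, which improves Mints's count and shows that the method also works in the regions he considers.

**Theorem 2.** *Let $p$ be a bi-focus periodic point of $f\in\mathrm{Diff}^r(M)$, where $r\in\{2,\dots,\infty,\omega\}$.*

*(a) If $p$ has $n2^{n-1}+1$ orbits of homoclinic tangency, of any corank, then an arbitrarily small perturbation gives it one of corank 2 and order $n$.*

*(b) Suppose that some basic set contains both $p$ and a basic set $\Lambda\not\ni p$ whose stable and unstable manifolds are robustly tangent. Then the density statement of Theorem 1 holds in a neighbourhood of $f$.*

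We do not treat the results of [M, MT] on heteroclinic tangencies or universal dynamics.

## 2. Definitions and classical tools

**Splitting functions.** Let $W,W'$ be submanifolds of complementary dimensions meeting at $q$, with $\dim W=u$. Parametrize $W$ by $\iota:(\mathbb R^u,0)\to(W,q)$ and write $W'=\{H=0\}$, where $H$ is a submersion to $\mathbb R^u$. We call $G=H\circ\iota$ a *splitting function*. The other splitting functions are the germs $C\cdot(G\circ\chi)$, with $C$ an invertible matrix function and $\chi$ a local diffeomorphism fixing $0$.

The *corank* is $c=\dim\ker DG(0)$, and the intersection is a *tangency* if $c>0$. In that case choose linear coordinates with $DG(0)(z,w)=(0,w)$, where $z\in\mathbb R^c$. Solve the last $u-c$ equations of $G=0$ for $w$, and substitute into the first $c$ components. This gives a germ $G_0(z)$, and $(G_0(z),w)$ is again a splitting function. The tangency has *order* $n$ if the Taylor series of $G_0$ starts in degree $n+1$. This is the definition in [M, §2.1].

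In particular, **when $u=2$, a tangency has corank 2 and order $n$ exactly when the Taylor series of $G$ starts in degree $n+1$.** For a homoclinic orbit we take $W=W^u$ and $W'=W^s$. Only finite jets of $G$ will matter, so we may compute in charts of high finite smoothness.

A *ridge* of degree $d\ge1$ is a map $\ell^dv:z\mapsto\ell(z)^dv$, where $\ell$ is a linear form and $v$ is a vector. We have
$$C\cdot\big((G+\ell^dv)\circ\chi\big)=C\cdot(G\circ\chi)+(\ell\circ D\chi(0))^d\,C(0)v+O(|z|^{d+1}).$$
So adding a ridge modulo higher-order terms has the same meaning for all splitting functions.

**Bi-foci.** A hyperbolic periodic point is a *bi-focus* if its stable multipliers of largest modulus form a simple non-real pair $\lambda e^{\pm i\varphi}$, and its unstable multipliers of smallest modulus form a simple non-real pair $\gamma e^{\pm i\psi}$.

Call it *generic* if its multipliers $\mu_j$ satisfy no relation $\prod\mu_j^{n_j}=1$ with integers $n_j$ not all zero. This holds for a dense set of matrices. It excludes resonances and makes $\varphi,\psi,2\pi$ rationally independent.

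**Tools.** We use Plykin's attractor [P], standard embedding, approximation and isotopy theorems [H], and the following two facts.

**(S) Sternberg's theorem with parameters** [IY]. Let $g_\mu$ be a $C^\infty$ finite-parameter family of diffeomorphisms with $g_\mu(p)=p$ and $Dg_\mu(p)=L$, where $L$ is hyperbolic and non-resonant. For each finite $N$ and all small $\mu$ there are charts $\Phi_\mu$ on a fixed neighbourhood of $p$ that conjugate $g_\mu$ to $L$ and are jointly $C^N$ in the point and $\mu$.

**(H) Stable manifold theory** [HP, R, Sh]. A compact hyperbolic set $\Omega$ of $f$ has a continuation $\alpha\mapsto\alpha_g$, which is a conjugacy, for $g$ that is $C^1$-close to $f$. Compact pieces of $W^s(\alpha_g)$ and $W^u(\alpha_g)$ depend continuously, in the $C^N$ topology, on $\alpha\in\Omega$ and $g\in\mathrm{Diff}^N$. For fixed $\alpha$ they depend smoothly on the parameters of a smooth family.

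## 3. Proof of Theorem 1 from two propositions

Our **standing assumptions** are that $r\in\{\infty,\omega\}$ and that $p$ is a generic bi-focus fixed point of $f\in\mathrm{Diff}^r(M)$ with $\lambda\gamma>1$. Put $L=Df(p)$ and $u=\dim W^u(p)$.

Given $N$, a perturbation *keeps* an orbit of homoclinic tangency if the continuations of the pieces of $W^u(p)$ and $W^s(p)$ through one of its points meet at a nearby point, with a splitting function that has the same $N$-jet as before.

We say that an *admissible perturbation* produces something if the following holds. For every $N$ and every finite set of tangencies of $p$ not used in the step, it is produced by $C^r$ diffeomorphisms $g\to f$ that keep those tangencies and satisfy $g(p)=p$, $Dg(p)=L$. An orbit is *new* if it is not one of those kept. Finitely many admissible perturbations can be made in succession.

**Proposition 3.** *Let $\Gamma$ be an orbit of homoclinic tangency of $p$ with splitting function $G$.*

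*(a) Let $R$ be a polynomial map with $R(0)=0$. An admissible perturbation changes the $N$-jet of $G$ to that of $G+\delta R$, with $\delta\neq0$ arbitrarily small.*

*(b) Let $u=2$ and $d\ge1$. Let $\Gamma'\ne\Gamma$ be an orbit of homoclinic tangency of $p$ of corank 1, and of order $d-1$ if $d\ge2$. For every ridge $\ell^dv$, an admissible perturbation using $\Gamma$ and $\Gamma'$ produces a new homoclinic orbit with splitting function*
$$G+\ell^dv+O(|z|^{d+1}).$$

The ridge in (b) need not be small.

**Proposition 4.** *There is a non-empty $C^1$-open set $\mathcal U$ of diffeomorphisms of $M$ with a continuously varying bi-focus fixed point $p$, having $u=2$ and $\lambda\gamma>1$, with the following property. If $f\in\mathcal U$ satisfies the standing assumptions, then an admissible perturbation produces a new homoclinic tangency of $p$ without using any old one.*

**Proof of Theorem 1.** Smooth and analytic diffeomorphisms are dense among diffeomorphisms of finite smoothness [H, Ch. 2]. So $\mathcal U$ meets every $\mathrm{Diff}^r(M)$, and we may assume $r\in\{\infty,\omega\}$. Given $f\in\mathcal U$, first perturb $Df(p)$ to make $p$ generic (see §4 for $r=\omega$).

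*Claim. For each $d\ge2$, an admissible perturbation produces a new homoclinic orbit with $G=O(|z|^d)$.*

For $d=2$, produce two tangencies by Proposition 4. If either has corank 2, we are done. Otherwise the linear part of the first splitting function has rank one, so it is a ridge of degree 1. Subtract it by Proposition 3(b), using the second tangency.

Assume the claim for $d$, and produce $d+2$ orbits with $G=O(|z|^d)$. To $d+1$ of these splitting functions add $\delta(z_1^d,z_2)$, by Proposition 3(a). For each of them, the second equation now gives $z_2=O(|z_1|^d)$. Hence $G_0=(\kappa+\delta)z_1^d+O(|z_1|^{d+1})$, with $\kappa$ independent of $\delta$. These $d+1$ tangencies therefore have corank 1 and order $d-1$.

By the Vandermonde determinant, the powers $(z_1+jz_2)^d$, $0\le j\le d$, form a basis of the binary forms of degree $d$. So the remaining orbit has
$$G(z)=\sum_{j=0}^d(z_1+jz_2)^d\,v_j+O(|z|^{d+1})$$
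for some $v_j\in\mathbb R^2$. Subtract these ridges one at a time, using the $d+1$ corank-1 tangencies. This proves the claim.

Take $d=n+1$ and add $\delta(z_1^{n+1},0)$. We obtain a new tangency of corank 2 and order exactly $n$.

Now let $n_1,n_2,\dots$ contain every positive integer infinitely often. Starting from $f_0=f$, obtain $f_j$ from $f_{j-1}$ by producing a tangency $\Gamma_j$ of corank 2 and order $n_j$, keeping the earlier ones with $N>\max_{i<j}n_i$. Take the steps so small that the tangency points converge and the $f_j$ converge to a $C^r$ diffeomorphism $g$ as close to $f$ as required. If $M$ is not compact, make the $j$-th step and its inverse small on the first $j$ sets of a compact exhaustion. For $r=\omega$, the complex neighbourhoods do not shrink from step to step (§4).

By (H), the splitting functions of $\Gamma_i$, written in fixed coordinates, converge with all derivatives. So the $n_i$-jet still vanishes for $g$. The conditions that the $(n_i+1)$-jet is non-zero and that $\Gamma_1,\dots,\Gamma_i$ are distinct are open. They hold for $g$ if the steps after the $i$-th are small enough. ∎

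## 4. Prescribing jets

**A family of perturbations.** Suppose we are given $N$ and finitely many points $q_i$, with disjoint closed balls around them that miss $p$. Choose smooth vector fields $X_\varepsilon$, linear in a finite-dimensional parameter $\varepsilon$ and supported in the balls, such that
$$\varepsilon\mapsto(j^N_{q_i}X_\varepsilon)_i$$
is an isomorphism onto the space of all such tuples of jets. Put $f_{\varepsilon,0}=\exp(X_\varepsilon)\circ f$, where $\exp$ denotes the time-one map. This family suffices for $r=\infty$.

For $r=\omega$ we use Gaussian smoothing, following Broer and Tangerman [BT]. Embed $M$ as a closed analytic submanifold of a Euclidean space, and let $\Pi_q$ be the orthogonal projection onto $T_qM$. Write $X_\varepsilon(q)=|q-p|^2Y_\varepsilon(q)$, with $Y_\varepsilon$ smooth, linear in $\varepsilon$, and compactly supported in the ambient space. Put
$$X^\sigma_\varepsilon(q)=|q-p|^2\,\Pi_q\!\int Y_\varepsilon(q+\sigma q')\,e^{-\pi|q'|^2}dq',\qquad f_{\varepsilon,\sigma}=\exp(X^\sigma_\varepsilon)\circ f .$$
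These fields are bounded, hence complete. The family is jointly $C^\infty$, also at $\sigma=0$. It satisfies $f_{0,\sigma}=f$, and all its members have the same 1-jet at $p$.

For $\sigma\ne0$ the integral is an entire function of $q$. So $X^\sigma_\varepsilon$ is holomorphic on a complex neighbourhood $\widetilde M$ of $M$ that depends only on the embedding. For fixed $\sigma\neq0$, it follows that $f_{\varepsilon,\sigma}\to f$ as $\varepsilon\to0$, uniformly on any compact complex neighbourhood that $f$ maps holomorphically into $\widetilde M$. For small $\varepsilon$, the perturbed map again sends that neighbourhood into $\widetilde M$.

The fields $e^{-|q-p|^2}\Pi_qE(q-p)$, with $E$ a matrix, are also bounded on $M$ and holomorphic on $\widetilde M$. They vanish at $p$ and have arbitrary linear part there. They give the initial perturbation that makes $p$ generic.

Below we verify rank conditions at $\sigma=0$, and these persist for small $\sigma$. To *fix $\sigma$* means to take $\sigma=0$ if $r=\infty$, and a small $\sigma\ne0$ if $r=\omega$.

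**Transition maps.** Write $L(x,y)=(Ax,By)$, with norms such that $\|A\|<1$ and $\|B^{-1}\|<1$. A *linearizing chart* conjugates the map near $p$ to $L$ on a box $\{|x|,|y|<\text{const}\}$. A homoclinic orbit contains a point $(0,b)$ of the box and a later point $(a,0)$. The iterate carrying the first to the second, written in the chart near $(0,b)$, is a *transition map* $T$. If $H$ is the $y$-component of $T$, then $G(z)=H(0,b+z)$ is a splitting function.

**Lemma 5.** *Given $N$ and finitely many distinct homoclinic orbits $\Gamma_i$ of $p$, there are a $C^{N+1}$ linearizing chart and transition maps $T_i$ at points $(0,b_i)$ with the following property.*

*Let $J_i$ be any $N$-jets close enough to the jets $j^N_{(0,b_i)}T_i$, where sources and targets are allowed to move. Then there is $g\in\mathrm{Diff}^r(M)$, with $g(p)=p$ and $Dg(p)=L$, whose corresponding iterates have the jets $J_i$ in a linearizing chart onto the same box. As the $J_i$ tend to the original jets, $g$ tends to $f$ and its chart tends to that of $f$.*

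*Proof.* Choose $q_i\in\Gamma_i$ and balls that meet $\{p\}\cup\bigcup\Gamma_j$ only at their centres $q_i$. Form the family $f_{\varepsilon,\sigma}$, and let $\Phi_{\varepsilon,\sigma}$ be $C^{N+1}$ charts given by (S).

Since $f_{\varepsilon,0}=f$ near $p$, the map $\Phi_{0,0}\circ\Phi_{\varepsilon,0}^{-1}$ commutes with $L$ near $0$. Composing $\Phi_{\varepsilon,\sigma}$ with it, we may assume that $\Phi_{\varepsilon,0}$ does not depend on $\varepsilon$. Choose each transition to start before $q_i$ and end after $q_i$.

Consider the map that sends $\varepsilon$ and a tuple of source points to the $N$-jets, at those points, of the transition maps of $f_{\varepsilon,\sigma}$. It is $C^1$ in all variables, including $\sigma$. At $\sigma=0$, the $i$-th transition map is $\exp(X_\varepsilon)$ near $q_i$, composed on both sides with fixed local diffeomorphisms. By the choice of $X_\varepsilon$, our map has invertible derivative at $\varepsilon=0$ and the original sources. Fix $\sigma$ and apply the inverse function theorem. ∎

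Leaving the jet of $T_i$ unchanged keeps $\Gamma_i$. Adding $\delta R(y-b)$ to $H$ adds $\delta R$ to $G$. Thus every small change of the $N$-jet of $G$ with zero constant term can be realized, and the same then holds for any other splitting function. This proves Proposition 3(a).

## 5. Adding a ridge

Let $V$ be the $A$-invariant plane belonging to $\lambda e^{\pm i\varphi}$. Let $U$ be the plane of linear forms on $\mathbb R^u$ that is invariant under $\ell\mapsto\ell B$ and belongs to $\gamma e^{\pm i\psi}$. For $u=2$, the plane $U$ consists of all linear forms.

Let $D$ be a germ of a $u$-dimensional submanifold at $(a,0)$ that has a corank-1 tangency with $\{y=0\}$, of order $d-1$ if $d\ge2$. Let $(e,0)$ span the common tangent line. Let $\ell_0\neq0$ be a linear form vanishing on the projection of $T_{(a,0)}D$ to the $y$-space.

**Lemma 6.** *Suppose that $e$ and $\ell_0$ have non-zero spectral components in $V$ and $U$. Let $b\in\mathbb R^u$, $0\ne v\in V$ and $0\ne\ell\in U$. Along some sequence $k\to\infty$ there are affine maps $\theta_k\to\mathrm{id}$, with $\theta_k(a,0)=(a,B^{-k}b)$, such that the germ $L^k\theta_k(D)$ is a graph $x=\phi_k(y-b)$ and*
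$$j^d_0\phi_k\longrightarrow\ell^dv .$$

*Proof.* Take linear coordinates $y=(y_1,w)$ with $y_1=\ell_0(y)$. Let $t$ be a linear function of $x-a$ whose derivative along $e$ is 1. Then $(t,w)$ are coordinates on $D$, and $D$ is given by
$$x=\xi(t,w),\quad y_1=h(t,w),\qquad\text{with}\quad\partial_t\xi(0)=e,\quad h(0)=0,\quad Dh(0)=0 .$$
If $d\ge2$, then $h(t,0)=\kappa t^d+O(|t|^{d+1})$ with $\kappa\ne0$.

For a constant $\rho>0$ to be chosen, define $\tau_k>0$ by
$$\tau_k=\rho\lambda^{-k}\quad(d=1),\qquad\tau_k^{d+1}=\rho(\lambda\gamma)^{-k}\quad(d\ge2).$$
In both cases $\gamma^k\tau_k\to\infty$. Hence the maps
$$\theta_k(x,y)=\Big(x,\ y+B^{-k}b+\big(t/(\gamma^k\tau_k),\,0\big)\Big)$$
tend to the identity.

Write $\gamma^kB^{-k}z=(\ell_k(z),w_k(z))$. The linear maps $\ell_k$ and $w_k$ are bounded in $k$. The point of $L^k\theta_k(D)$ with parameters $(t,w)$ has $y=b+z$ exactly when $w=\gamma^{-k}w_k(z)$ and
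$$t+\tau_k\gamma^k\,h\big(t,\gamma^{-k}w_k(z)\big)=\tau_k\ell_k(z).\tag{1}$$
Since $Dh(0)=0$, this equation has a unique solution germ $t_k(z)=\tau_k\ell_k(z)+O(|z|^2)$. So $L^k\theta_k(D)$ is the graph of
$$\phi_k=A^k\xi(t_k,\gamma^{-k}w_k).$$
For $d=1$ this gives
$$j^1_0\phi_k=\rho\,\ell_k\,\lambda^{-k}A^ke+o(1).\tag{2}$$

Let $d\ge2$. Then $\tau_k\to0$, because $\lambda\gamma>1$. Let $\bar t_k$ solve (1) with $h$ replaced by $\bar h(t,w)=h(t,w)-h(t,0)$. Every Taylor monomial of $\bar h$ contains a component of $w$, so $\gamma^k\bar h(t,\gamma^{-k}w_k(z))$ has a bounded $d$-jet. The equation for $\bar t_k$ therefore tends to $t=0$ at the level of $d$-jets, and $j^d_0\bar t_k\to0$.

Restoring the term $h(t,0)$ affects the solution only from degree $d$ on:
$$t_k=\bar t_k-\tau_k\gamma^k\kappa\,(\tau_k\ell_k)^d+O(|z|^{d+1})=\bar t_k-\kappa\rho\,\lambda^{-k}\ell_k^d+O(|z|^{d+1}).$$
The $d$-jet of $A^k\xi(\bar t_k,\gamma^{-k}w_k)$ tends to zero. Hence
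$$j^d_0\phi_k=-\kappa\rho\,\ell_k^d\,\lambda^{-k}A^ke+o(1).\tag{3}$$

Up to $o(1)$, the vector $\lambda^{-k}A^ke$ is the $V$-component of $e$ rotated through $k\varphi$. Likewise $\ell_k=\gamma^k\ell_0B^{-k}$ is the $U$-component of $\ell_0$ rotated through $k\psi$. By Kronecker's theorem, along a suitable sequence they converge to non-zero limits on any two prescribed rays in $V$ and $U$. Choose the rays, and then $\rho$, so that the limit in (2) or (3) is $\ell^dv$. ∎

**Proof of Proposition 3(b).** We may assume that the ridge is non-zero and that $N\ge d$. Apply Lemma 5 to $\Gamma$, $\Gamma'$ and the orbits to be kept. Let $S$ be the transition map of $\Gamma'$, from $(0,b')$ to $(a',0)$. Let $T$ be that of $\Gamma$, at $(0,b)$, with $y$-component $H$. By §2 we may take $G(z)=H(0,b+z)$.

First make two arbitrarily small adjustments, neither of which changes a splitting function.

1. Follow $S$ by a rotation of the $x$-space about $a'$, so that $D=S(\{x=0\})$ satisfies the hypothesis of Lemma 6. The condition on $\ell_0$ is automatic because $u=2$.
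2. Add a linear function of $x$ to $H$, so that $\partial_xH(0,b)$ maps $V$ onto $\mathbb R^2$.

Choose $v'\in V$ with $\partial_xH(0,b)v'=v$. Lemma 6 gives $\theta_k$ and $\phi_k$ with $j_0^d\phi_k\to\ell^dv'$. Consequently
$$j^d_0\,H(\phi_k(z),b+z)\longrightarrow j^d_0\,H(\ell(z)^dv',b+z)=j^d_0(G+\ell^dv).$$
So there are polynomials $R_k\to0$ of degree at most $d$ such that
$$H(\phi_k(z),b+z)+R_k(z)=G(z)+\ell(z)^dv+O(|z|^{d+1}).\tag{4}$$
Put $T_k(x,y)=T(x,y)+(0,R_k(y-b))$.

For large $k$, use Lemma 5 to realize the $N$-jet of $\theta_k\circ S$ at $(0,b')$ and that of $T_k$ at $(A^ka',b)$, leaving the other jets unchanged. The resulting diffeomorphism has the homoclinic orbit
$$(0,b')\ \longmapsto\ (a',B^{-k}b)\ \overset{L^k}{\longmapsto}\ (A^ka',b)\ \longmapsto\ T_k(A^ka',b)\in\{y=0\}.$$
The intermediate points $(A^ja',B^{j-k}b)$ lie in the box, so the middle map is indeed $L^k$. The $d$-jet of a composition depends only on the $d$-jets of its factors, so (4) gives the $d$-jet of a splitting function of this orbit. The orbit is new because it passes close to a fixed point of the set $\Gamma'$, namely $(0,b')$, and the kept orbits stay away from that point. ∎

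## 6. A supply of tangencies

Consider the following condition.

**(T)** There is a compact hyperbolic set $\Omega\ni p$, with points $\alpha\in\overline{\Omega\cap W^u(p)}$ and $\beta\in\overline{\Omega\cap W^s(p)}$, such that $W^u(\alpha)$ and $W^s(\beta)$ are tangent at a point $q_0$ that is not homoclinic to $p$.

**Lemma 7.** *Under (T), an admissible perturbation produces a new homoclinic tangency of $p$ without using any old one.*

*Proof.* Choose one point $q_i$, $i\ge1$, on each orbit to be kept. The points $q_0,q_1,\dots$ are tangencies, so they lie outside $\Omega$. Their orbits are distinct and accumulate only on $\Omega$. Form $f_{\varepsilon,\sigma}$ using balls that miss $\Omega$ and meet these orbits only at their centres $q_i$.

For $g$ near $f$, let $\iota_{i,g}$ parametrize the continuation of the unstable piece through $f^{-1}(q_i)$. Let $H_{i,g}=0$ define the continuation of the stable piece through $q_i$. Obtain both by writing the pieces as graphs in fixed coordinates. Put
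$$F(g)=\big(j^N_0(H_{i,g}\circ g\circ\iota_{i,g})\big)_{i\ge0},$$
with constant terms included. By (H), $F(f_{\varepsilon,\sigma})$ is smooth in $(\varepsilon,\sigma)$.

At $\sigma=0$ the germs $\iota_i$ and $H_i$ do not depend on $\varepsilon$, because the backward orbit of $f^{-1}(q_i)$ and the forward orbit of $f(q_i)$ stay away from the balls. The derivative of $F$ in $\varepsilon$ is then given by the jets of $(DH_i\cdot X_\varepsilon)\circ f\circ\iota_i$, and these are arbitrary. So $\varepsilon\mapsto F(f_{\varepsilon,\sigma})$ is a submersion at $0$. Fix $\sigma$.

Take $\alpha_k\to\alpha$ in $\Omega\cap W^u(p)$ and $\beta_k\to\beta$ in $\Omega\cap W^s(p)$. Define $F_k$ like $F$, using the manifolds of $\alpha_k$ and $\beta_k$ for $i=0$. By (H), the continuous maps $\varepsilon\mapsto F_k(f_{\varepsilon,\sigma})$ converge uniformly to our submersion. Brouwer's theorem gives $\varepsilon_k\to0$ with $F_k(f_{\varepsilon_k,\sigma})=F(f)$.

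These diffeomorphisms keep the given tangencies and have a homoclinic tangency of $p$ near $q_0$. It is new, since the kept orbits stay away from $q_0$. ∎

**Proof of Proposition 4.** It suffices to find an open set on which (T) holds, with a bi-focus of the stated kind. We use a variant of the examples of Simon [Si] and Asaoka [A1].

Plykin [P] gives an orientation-preserving embedding $P$ of the closed disc $\mathbb D^2$ into its interior, with a transitive hyperbolic attractor $\Lambda_0$ that is a union of unstable curves. Define maps on two boxes, placed far apart in $\mathbb R^m$.

- On $C_1=\mathbb D^2\times[-1,1]\times\mathbb D^{m-3}$, use $(\zeta,\eta,\nu)\mapsto(P(\zeta),2\eta,\nu/2)$. The set $\Lambda=\Lambda_0\times\{(0,0)\}$ is hyperbolic, with unstable dimension 2.
- On $C_2=\mathbb D^{m-2}\times\mathbb D^2$, with coordinates $(x,y)$, use the linear map with $A=\frac12\mathrm{Rot}\oplus\frac14I$ and $B=3\,\mathrm{Rot}$, where $\mathrm{Rot}$ is the plane rotation through one radian. The centre $p$ is a bi-focus with $u=2$ and $\lambda\gamma=3/2$.

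Take a short unstable arc $\{\zeta_t\}_{0\le t\le1}\subset\Lambda_0$. Let $l_t$ be short closed stable arcs centred at $\zeta_t$ and varying continuously, so that $\zeta_0\in l_t$ only for $t=0$. The discs
$$W_t=l_t\times\{0\}\times\mathbb D^{m-3}$$
are pieces of stable manifolds of points of $\Lambda$.

Fix $\nu_0$ with $|\nu_0|=3/4$. Take a very small round sphere centred at $(\zeta_0,0,\nu_0)$ in $\mathbb R^3\times\{\nu_0\}$, and remove a small open cap around its top point in the $\eta$ direction. The result is a closed 2-disc $\Sigma$, which meets $\{\eta=0\}$ transversally in a small circle around $\zeta_0$. Therefore:

$(*)$ $\Sigma$ meets $W_0$ transversally in two points and misses $W_1$. For all $t$, the sets $\partial\Sigma\cap W_t$ and $\Sigma\cap\partial W_t$ are empty.

Now define orientation-preserving embeddings of two small balls.

- Let $C_3$ be centred at a point $(0,y)\in W^u(p)$ with $|y|=2$. Map it onto a thin thickening of $\Sigma$, sending $C_3\cap\{x=0\}$ onto $\Sigma$.
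- Let $C_4$ be centred at $q=(\zeta_*,3/2,0)$, where $\zeta_*$ has a dense backward orbit in $\Lambda_0$. Map it to a small neighbourhood of a point $(x,0)\in C_2$ with $|x|=3/4$. Send $q$ to that point, and make the image of the unstable manifold through $q$ transverse to $\{y=0\}$ there.

The four domains are disjoint compact convex sets, and their images are disjoint. By the disc theorem [H, §8.3], the four embeddings extend to a compactly supported diffeomorphism of $\mathbb R^m$. Place it in a chart of $M$ and extend by the identity, obtaining $f_*$.

The set $\Omega=\Lambda\cup\{p\}\cup\mathrm{Orb}(q)$ is hyperbolic, because the heteroclinic orbit of $q$ is transverse. Every point of $\Lambda$ is a limit of points $f_*^{-j}(q)\in\Omega\cap W^s(p)$. Also $\Sigma\subset W^u(p)$. By (H), these facts and $(*)$ hold for the continuations throughout a $C^1$-neighbourhood $\mathcal U$ of $f_*$.

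Let $f\in\mathcal U$. If $\Sigma$ were transverse to every $W_t$, the number of points of $\Sigma\cap W_t$ would be locally constant in $t$, contradicting $(*)$. So $\Sigma$ is tangent to some $W_t$. The forward orbit of the tangency point tends to $\Lambda$, so the point is not homoclinic to $p$. This is (T), with $\alpha=p$. ∎

The proof of Theorem 1 is complete.

## 7. Complement: proof of Theorem 2

**Reductions.** If $p$ is periodic, use the invariant manifolds of its orbit and let $L$ be the derivative of the return map. In §4, replace $|q-p|^2$ by the product of the squared distances to the points of the orbit.

We may assume that $p$ is generic and that $f$ is smooth or analytic. In (b) this is done as in §3. In (a), take maps $f_k\to f$ with these properties, leaving the orbit of $p$ in place if $r=\omega$. Apply the proof of Lemma 7 to the given tangencies, with $N=1$, with $\Omega$ the orbit of $p$, and without $q_0$. The maps $\varepsilon\mapsto F(\exp(X^\sigma_\varepsilon)\circ f_k)$ converge uniformly to a submersion, where we take $\sigma=0$ unless $r=\omega$. So we can restore the tangencies without changing the multipliers of $f_k$.

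Genericity gives $\lambda\gamma\ne1$. Corank and order are symmetric in the two manifolds, so after passing to $f^{-1}$ if necessary we have $\lambda\gamma>1$.

**Adding ridges when $u>2$.** The proof of Proposition 3(b) used $u=2$ only in its two adjustments. In the first, we now also rotate the $y$-space slightly, to meet the condition on $\ell_0$. In the second, the plane $V'=\partial_xH(0,b)V$ can be varied over a non-empty open set of planes. We may also precede $T$ by a linear map of the $y$-space about $b$, close to the identity. This only reparametrizes $G$, and in the original parametrization it replaces $U$ by any nearby plane $U'$.

The same proof therefore adds any ridge with $v\in V'$ and $\ell\in U'$, where we may take $(V',U')$ in general position. We use this in two ways.

*Raising the corank.* Let $E=DG(0)$ have corank 1. In general position, $V'\cap\operatorname{Im}E$ is a line, spanned by some $Ez_*$, and there is $\ell\in U'$ with $\ell|_{\ker E}=0$ and $\ell(z_*)=1$. Subtracting the ridge $z\mapsto\ell(z)Ez_*$ gives corank exactly 2.

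*Raising the order.* Let $G=(G_0(z),w)$, with $z\in\mathbb R^c$, $c\le2$, $G_0=O(|z|^d)$ and $d\ge2$. After adding $\ell^dv$, the last $u-c$ equations give $w=O(|z|^d)$. So $G_0$ changes by $\ell(z,0)^dv_0+O(|z|^{d+1})$, where $v_0$ is the projection of $v$ to $\mathbb R^c$. In general position, $V'$ projects onto $\mathbb R^c$ and $U'$ restricts onto its dual. So any ridge can be added to $G_0$.

**Counting.** By Proposition 3(a), any tangency can be given corank 1 and order 1, and "order at least $j$" can be made "order $j$". When $c=1$, the leading term of $G_0$ is a single ridge. So two corank-1 tangencies of order $j$ give one of order $j+1$, and one of order $j$ costs $2^{j-1}$ of the original tangencies.

A corank-2 tangency costs two. Raising its order from at least $j$ to at least $j+1$ requires $j+2$ ridges, each using a corank-1 tangency of order $j$. The total for order $n$ is
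$$2+\sum_{j=1}^{n-1}(j+2)2^{j-1}=n2^{n-1}+1 .$$
This proves (a).

In (b), condition (T) holds for all maps near $f$, with $\Omega$ the larger basic set, because the invariant manifolds of a periodic orbit are dense in a basic set containing it. Lemma 7 supplies any number of tangencies, and the steps that raise the corank and the order are admissible. The limit argument of §3 finishes the proof. ∎
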